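\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\USE}{U_{SE}}
\title{Exact storage capacity of an associative memory with synaptic depression at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
Short-term depression weakens the synapses of active neurons. Using the heuristic self-consistent signal-to-noise analysis (SCSNA), Otsubo, Nagata, Oizumi and Okada predicted that it lowers the storage capacity of an analogue network at temperature $T>0$. We prove that the SCSNA capacity is an upper bound on the true capacity for every temperature and every depression level $\gamma$. For rapidly recovering synapses it is exact when $(1+\gamma)T\ge0.2$, apart from at most countably many temperatures, and also in the two cases that they simulated. For $\gamma\le1$ the capacity vanishes at $T_c=2/(2+\gamma)^2$ by a cubic law with an explicit coefficient, and it decreases strictly with $\gamma$ near this line. For slowly recovering synapses the prediction fails: just below $T_c$ the true capacity is zero, although the SCSNA capacity is positive.

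\section{Introduction}
A synapse that is used repeatedly transmits less effectively until its resources recover \cite{TM}. In an associative memory with finitely many patterns, this depression can turn fixed points into oscillations \cite{Pantic}. When the number of patterns is proportional to the number of neurons, the central quantity is the storage capacity, the largest number of patterns per neuron that still permits retrieval \cite{AGS}.

The capacity with depression was first studied at zero temperature \cite{Torres,Matsumoto}. Otsubo \textit{et al.} \cite{Otsubo} treated finite temperature by SCSNA \cite{SF}. They solved the order parameter equations numerically and found that depression lowers the capacity. Mejias \textit{et al.} \cite{Mejias} reached a similar conclusion for binary neurons by simulation and an approximate mean-field theory. Recent cavity and dynamical mean-field studies treat associative short-term plasticity \cite{DGG,HK}. These analyses are not rigorous. In particular, SCSNA assumes that the crosstalk is Gaussian, and it does not test the stability of the coupled dynamics of neurons and synapses. Mathematical work on the Hopfield model, from capacity bounds \cite{Newman} to the recent free energy formulas \cite{CCM,Ali}, has concentrated on static synapses.

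In this paper we prove matching upper and lower bounds on the capacity of the model of \cite{Otsubo}, with its $\pm1$ patterns and its synaptic dynamics. To our knowledge, this is the first exact capacity proved for a Hebbian network with depressing synapses at extensive load. We also obtain the critical behaviour in closed form, and find a regime in which SCSNA gives the wrong capacity.

The upper bound counts stable fixed points. Such counts go back to \cite{Gardner,Waugh}, and rigorous Kac--Rice versions exist for learning problems with Gaussian data \cite{MBB,MS}. The closest is that of Montanari and Saeed \cite{MS}. Their explicit region of local trivialization translates here into $\sigma^2\le(\alpha+\kappa)^2q/4$, which contains no solution at the two capacities reported in \cite{Otsubo}. We reach $\sigma^2\le(\alpha+\kappa)q$ and allow binary patterns. The lower bound combines Gaussian comparison with message passing, an idea taken from \cite{MR}, and uses Bolthausen's convergence argument \cite{Bolt}.

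Section 2 defines the model. Section 3 analyses its steady states and states the results, Section 4 concludes, and the Appendix contains the proofs.

\section{Model}
There are $N$ neurons with activities $m_i\in[0,1]$ and synaptic resources $x_i$. They evolve by
\begin{align}
m_i(t+1)&=F(h_i(t)),\qquad h_i(t)=\sum_jJ_{ij}x_j(t)m_j(t),\label{dyn1}\\
x_i(t+1)&=x_i(t)+\frac{1-x_i(t)}{\tau}-\USE\,x_i(t)m_i(t),\label{dyn2}
\end{align}
where $F(h)=\frac12(1+\tanh(h/T))$, $\tau\ge1$ and $0\le\USE\le1$. The depression level is $\gamma=\tau\USE$. The couplings are
\[
J_{ij}=\frac1N\sum_{\mu=1}^{\alpha N}\xi_i^\mu\xi_j^\mu\quad(i\ne j),\qquad J_{ii}=0,
\]
where the $\xi_i^\mu$ are independent uniform signs. Rounding $\alpha N$ to an integer affects nothing below. We say that recovery is \emph{fast} if
\begin{equation}
\gamma\le2(\tau-1),\qquad \gamma(\tau-1)\le1.\label{fast}
\end{equation}
This includes $\tau=2$ with any $\gamma\le1$, and hence the simulations of \cite{Otsubo}.

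A steady state is \emph{stable} if the linearization of (\ref{dyn1})--(\ref{dyn2}) has no eigenvalue of modulus greater than one. It is \emph{asymptotically stable} if all the moduli are less than one. We write w.h.p.\ for ``with probability tending to one as $N\to\infty$''.

\section{Analysis of Steady State}
At a steady state $x_i=1/(1+\gamma m_i)$. In the variables $s_i=(1+\gamma)x_im_i\in(0,1)$, the steady-state equations become
\begin{equation}
\psi(s_i)=(Js)_i,\qquad
\psi(s)=\frac\kappa4\Big[\ln\frac{s}{1-s}-\ln(1+\gamma)\Big],\qquad \kappa=2(1+\gamma)T.\label{ss}
\end{equation}
Thus depression rescales the temperature and adds a bias. A similar reduction is known for fast presynaptic noise \cite{Cortes}. Note that $\psi'\ge\kappa$. Put $V(s)=\int_0^s\psi$ and $H=\diag(\psi'(s_i))-J$.

\begin{lemma}\label{L1}
A stable steady state has $H\ge0$. Conversely, suppose that recovery is fast and $\alpha<2T$. Then $H\ge0$ implies stability. For each $\gamma$ and all $T$ outside a countable set, it implies asymptotic stability.
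\end{lemma}

We write $\eta=\xi^1$ for the retrieved pattern and define
\[
p=\frac{\eta\cdot s}{N},\qquad u_\mu=\frac{\xi^\mu\cdot s}{N}\ (\mu\ge2),\qquad
\sigma^2=\sum_{\mu\ge2}u_\mu^2,\qquad q=\frac{|s|^2}{N}.
\]
The overlap $\pi_r$ of \cite{Otsubo} equals $2p$. A \emph{retrieval state} is a stable steady state with
\begin{equation}
p\ge p_0,\qquad \max_{\mu\ge2}|u_\mu|\le\delta,\qquad \sigma^2\le(\alpha+\kappa)q.\label{ret}
\end{equation}
The network \emph{retrieves} at load $\alpha$ if, for some $p_0>0$ and every $\delta>0$, a retrieval state exists w.h.p. The capacity $\alpha_c$ is the supremum of these loads, or zero if there are none.

The second condition in (\ref{ret}) says that only one pattern is condensed, as in \cite{Otsubo}. The third is meant to exclude spurious states that overlap the pattern by chance, which are expected at high gain or load \cite{Gardner}. It holds automatically once the signal-to-noise ratio $p/\sigma$ exceeds a constant independent of the load.

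\begin{lemma}\label{L2}
Let $r_0>[2\kappa(2\kappa+1)]^{-1/2}$. At any load, w.h.p.\ every steady state with $p\ge r_0\sigma$ satisfies $\sigma^2<(\alpha+\kappa)q$. So does every solution of (\ref{sc}) below with $p\ge r_0\sigma$.
\end{lemma}

Let $Y(h)$ maximize $hs+\Gamma s^2/2-V(s)$ over $s\in[0,1]$. For $\Gamma<\kappa$ it is the unique root of $\psi(Y)=h+\Gamma Y$. Otherwise it is the root chosen by the Maxwell rule. Inside expectations, $\eta$ is a uniform sign, $z$ is a standard Gaussian variable with density $\phi$, and $Y=Y(p\eta+\sigma z)$. In our units the SCSNA equations of \cite{Otsubo}, on the usual branch $U<1$, are
\begin{equation}
p=\E\,\eta Y,\quad q=\E Y^2,\quad U=\frac{\E\,zY}{\sigma},\quad
\Gamma=\frac{\alpha U}{1-U},\quad \sigma^2=\frac{\alpha q}{(1-U)^2}.\label{sc}
\end{equation}
The SCSNA capacity $\alpha_s(T,\gamma)$ is the supremum of the loads at which they have a solution with $p>0$, or zero if there are none. The solutions are the critical points of
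\[
\Psi(p,\sigma,\Gamma)=-\frac{p^2}2-\frac{\sigma^2\Gamma}{2(\alpha+\Gamma)}
+\E\max_{0\le s\le1}\Big[(p\eta+\sigma z)s+\frac{\Gamma s^2}2-V(s)\Big].
\]
This function is strictly convex in $\Gamma>-\alpha$. We denote its minimum over $\Gamma$ by $\bar\Psi(p,\sigma)$.

\subsection{Results}
The first theorem relates the network to (\ref{sc}) in both directions.

\begin{theorem}\label{T1}
Let $T>0$ and $\alpha>0$.

(a) For every $\iota>0$ there is $\delta>0$ with the following property. W.h.p., every stable steady state that satisfies the last two conditions of (\ref{ret}) has $(p,\sigma,q)$ within $\iota$ of a solution of (\ref{sc}).

(b) Let recovery be fast and $\alpha<2T$. Take a solution with $\sigma^2<(\alpha+\kappa)q$ at which $\bar\Psi$ has a strict local maximum. Then w.h.p.\ there is a stable steady state for which, in probability, $(p,\sigma,q)$ tends to this solution and $\max_\mu|u_\mu|\to0$.
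\end{theorem}

\begin{theorem}\label{T2}
(a) For all $T,\gamma,\tau$ we have $\alpha_c\le\alpha_s$. More precisely, if $\alpha>\alpha_s$, $p_0>0$ and $\delta$ is small enough, then w.h.p.\ there is no retrieval state.

(b) Let recovery be fast and $T\ge0.07$. Then $\alpha_c=\alpha_s$ in each of these cases:
\begin{itemize}
\item[(i)] $\kappa\ge0.4$, and $T$ is outside a countable set depending on $\gamma$;
\item[(ii)] $\kappa\ge0.3$ and $\alpha_s\ge0.031$;
\item[(iii)] $\kappa\ge0.2$ and $\alpha_s\ge0.050$.
\end{itemize}
The network retrieves at every positive load slightly below $\alpha_s$. The third condition of (\ref{ret}) may be replaced by $p\ge1.1\sigma$ in case (ii), and by $p\ge1.4\sigma$ in case (iii).
\end{theorem}

At $T=0.1$, Otsubo \textit{et al.} found $\alpha_s=0.060$ for $\gamma=0$ and $\alpha_s=0.048$ for $\gamma=0.5$, $\tau=2$. These fall under (iii) and (ii). Given their numerical solution of the scalar equations, both numbers are therefore true capacities, and the loss due to depression is a property of the network itself.

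\begin{theorem}\label{T3}
Let $0\le\gamma\le1$, $T_c=2/(2+\gamma)^2$ and $\theta=1-T/T_c$.

(a) If $T\ge T_c$, then $\alpha_c=\alpha_s=0$.

(b) For all sufficiently small $\theta>0$,
\begin{equation}
\alpha_s=\frac{32\,\theta^3}{27(2+2\gamma-\gamma^2)}\,\big(1+O(\theta)\big),
\qquad \frac{\partial\alpha_s}{\partial\gamma}\Big|_T<0.\label{cubic}
\end{equation}
If recovery is fast, then $\alpha_c=\alpha_s$ at all these temperatures.

(c) If $\gamma(\tau-1)>2$, then $\alpha_c=0<\alpha_s$ for all sufficiently small $\theta>0$.
\end{theorem}

Equations (\ref{sc}) contain $\tau$ and $\USE$ only through their product. Parts (b) and (c) show that the true capacity depends on them separately. The mechanism in (c) is the oscillatory instability known for finitely many patterns \cite{Pantic}.

\section{Conclusion}
We proved that the SCSNA capacity of the network with synaptic depression is always an upper bound, and that it is attained over an explicit range when recovery is fast. Near the critical temperature we obtained the capacity in closed form and proved that depression strictly reduces it. There, slow recovery destroys all the retrieval states that SCSNA predicts.

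Several questions remain open. Theorem \ref{T2}(b) does not reach $T\to0$. Monotonicity in $\gamma$ is proved only near $T_c$. We have not shown that the network retrieves at \emph{every} load below $\alpha_c$, and we have not studied basins of attraction.

\section{Appendix: Detailed Proofs}
Let $\Xi$ be the $n\times N$ matrix with rows $\xi^\mu$, $\mu\ge2$, and let $X=\Xi/\sqrt N$. W.h.p.\ $\|X\|\le C$. Positive constants $C,c$ may depend on the model parameters, but not on $N$ or on the small parameter $\varepsilon$ below. At a steady state $|Js|\le C\sqrt N$. Hence at least half of the $s_i$ lie in $[c,1-c]$, and $q\ge c$. Solutions of (\ref{sc}) satisfy
\begin{equation}
\Gamma q=\sigma^2U(1-U),\qquad \sigma^2/q-\alpha=\sigma^2U/q+\Gamma.\label{id}
\end{equation}
In particular, $\sigma^2<(\alpha+\kappa)q$ implies $\Gamma<\kappa$.

\subsection{Proof of Lemma \ref{L1}}
Put $\nu=1-1/\tau$, $M=\diag(m_i)$ and $D=\diag((1+\gamma m_i)/F'(h_i))$. Consider a mode proportional to $\omega^t$, and let $v_i$ be the perturbation of $x_im_i$. The perturbations of $m_i$ and $x_i$ are $F'(h_i)(Jv)_i/\omega$ and $-\USE v_i/(\omega-\nu)$. So a number $\omega$ with $|\omega|\ge1$ is an eigenvalue exactly when
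\begin{equation}
\Pi(\omega)=\omega(\omega-\nu+\USE M)D-(\omega-\nu)J\label{Pi}
\end{equation}
is singular. Since $\psi'(s_i)=(1+\gamma m_i)D_{ii}$, we have $\Pi(1)=H/\tau$. For large real $\omega$, $\Pi(\omega)$ is positive definite. A negative eigenvalue of $H$ therefore produces a real eigenvalue $\omega>1$.

Conversely, let $H\ge0$ and $\Pi(\omega)v=0$ with $v\ne0$. Then $\omega$ is a root of the real quadratic $v^*\Pi(\cdot)v$. By (\ref{fast}), $\nu J\le\nu(1+\gamma M)D<D$, so the product of the roots is less than one. Also $F'\le1/(2T)$, $J\ge-\alpha$, and
\[
(1+\nu-\USE m)(1+\gamma m)=1+\nu+\USE m(2\tau-2-\gamma m)\ge1+\nu.
\]
Hence $\Pi(-1)\ge(1+\nu)(2T-\alpha)>0$. Together with $\Pi(1)\ge0$, these facts force $|\omega|<1$ or $\omega=1$. The latter requires $\det H=0$.

It remains to show that, for fixed $\gamma$ and $J$, steady states with $\det H=0$ occur for only countably many $\kappa$. This suffices because there are countably many $J$. The degenerate pairs $(s,\kappa)$ form a real analytic set, hence a countable union of connected analytic manifolds. Suppose that $\kappa$ varies along an analytic arc in one of them, and put $y_i=\ln(s_i/(1-s_i))$. The equation $\det H=0$ makes $\kappa$ algebraic over $\mathbb C(e^{y_1},\dots,e^{y_N})$. By (\ref{ss}), so is each $y_i$.

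Let $k$ be the dimension of the rational span of the $y_i$ modulo constants. The field $\mathbb C(y,e^y)$ then has transcendence degree at most $k$. If $k\ge1$, Ax's theorem \cite{Ax} says that this degree is at least $k+1$. If $k=0$, then $\kappa$ is constant. Both cases are contradictions. \hfill$\square$

\subsection{Proof of Theorem \ref{T1}(a)}
We condition on $\eta$, whose empirical mean is $o(1)$. Put $d=\alpha+\kappa$, and let $f$ be the inverse of $s\mapsto\psi(s)+\alpha s$. Then $0<f'\le1/d$ and $f''$ is bounded. A steady state gives a zero $w=\sqrt N u$, $y=X^{\top}w$ of
\[
R(w,y)=\big(w-Xs(y),\;y-X^{\top}w\big),\qquad s(y)=f(p\eta+y).
\]
We have $\sigma\ge c$. Indeed, $s(0)$ lies in the plane spanned by $\eta$ and $(1,\dots,1)$, so w.h.p.\ $|Xs(0)|\ge c\sqrt N$, while $|s-s(0)|\le C\sigma\sqrt N$.

Round $(p,\sigma,q)$, with error $O(1/N)$, to one of $O(N^3)$ triples satisfying $\sigma^2\le dq$. We fix the triple and prove an exponentially small probability bound. The rounding leaves $|R|=O(N^{-1/2})$. Set
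\[
\rho=\sigma^2/q,\qquad \lambda=\sqrt{\alpha\rho}\le\sqrt{\alpha d}<d,\qquad \Gamma=\lambda-\alpha.
\]
In this subsection $h_i=y_i-\lambda s_i(y)$, so that $s_i=Y(p\eta_i+h_i)$. Call $y$ \emph{$\iota$-atypical} if one of the averages of $\eta_is_i$, $s_i^2$, $h_is_i$ differs by more than $\iota$ from $\E\eta Y$, $\E Y^2$, $\sigma\E zY$, respectively.

At a steady state $y\cdot s/N=\sigma^2$. If it is not $2\iota$-atypical, then up to errors $O(\iota)$,
\[
p=\E\eta Y,\qquad q=\E Y^2,\qquad \sigma^2=\sigma^2U+\lambda q.
\]
Together with $\lambda^2q=\alpha\sigma^2$, these are equations (\ref{sc}). By compactness, it suffices to exclude $2\iota$-atypical stable states for each $\iota>0$.

Take a small $\varepsilon>0$ and put $\delta=\varepsilon^{12}$. Let $k(t)=1/(\pi\cosh t)$, and for a vector $r$ let $k_\varepsilon(r)=\prod_j\varepsilon^{-3}k(r_j/\varepsilon^3)$. Define
\begin{gather*}
Z=\int_\Omega\Lambda(y)\,k_\varepsilon(R(w,y))\,dw\,dy,\\
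\Lambda(y)=e^{N\ell_0}\prod_i\big(1-\lambda f'(p\eta_i+y_i)\big),\qquad
\ell_0=\lambda-\alpha-\alpha\ln(\lambda/\alpha).
\end{gather*}
The set $\Omega$ consists of the pairs for which $y$ is $\iota$-atypical, $|y|\le C\sqrt N$, $|w|_\infty\le2\delta\sqrt N$, and $|w|^2/N$, $y\cdot s/N$, $|s|^2/N$ are within $\varepsilon$ of $\sigma^2,\sigma^2,q$.

\medskip\noindent\textbf{Step 1: the determinant.}
Put $Q=X\diag(f_i')X^{\top}$ and $\zeta=1+\varepsilon$. Stability gives $H\ge0$, and hence $Q\le1$. We claim that w.h.p., for all such states and all triples,
\begin{equation}
\det(\zeta-Q)\le\Lambda(y)e^{C\varepsilon N},\qquad \operatorname{tr}(\zeta-Q)^{-1}\le CN.\label{det}
\end{equation}
For a fixed diagonal matrix, the spectral distribution of $Q$ concentrates at speed $N^2$ \cite{GZ} around the corresponding Marchenko--Pastur law \cite{SB}. A net of size $e^{O(N)}$ makes this uniform over all diagonals with entries in $[0,1/d]$. By compactness we may thus assume that the $f_i'$ have a limit law $\mathsf m$, and that the limit law of $Q$ is supported in $[0,1]$.

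Let $l_\zeta=\lim N^{-1}\operatorname{tr}(\zeta-Q)^{-1}$ and
\[
g(l)=\frac\alpha l+\int\frac{b\,\mathsf m(db)}{1-lb}.
\]
To the right of the spectrum one has $g(l_\zeta)=\zeta$, $g'(l_\zeta)<0$ and $1/l_\zeta\notin\operatorname{supp}\mathsf m$ \cite{SC}. By continuity from $\zeta=\infty$, $1/l_\zeta$ lies above $\operatorname{supp}\mathsf m$. Half of the $f'_i$ exceed $c$, so $l_\zeta\le C$. This is the second claim.

For the first claim, put
\[
\ell_\zeta(l)=\int\ln(1-lb)\,\mathsf m(db)+l\zeta-\alpha-\alpha\ln(l/\alpha),
\]
so that $\ell_\zeta'=\zeta-g$. Then $\lim N^{-1}\ln\det(\zeta-Q)=\ell_\zeta(l_\zeta)$, because both sides have $\zeta$-derivative $l_\zeta$ and equal $\alpha\ln\zeta+o(1)$ at infinity.

We next show that $\ell_\zeta(l_\zeta)\le\ell_\zeta(l)$ for all $0<l\le\sqrt{\alpha d/\zeta}$. For $l\le l_\zeta$ this holds because $g$ is convex, so $g\ge\zeta$ on $(0,l_\zeta]$. For $l>l_\zeta$, consider
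\[
(d-l)(\zeta-g(l))=(d-l)\Big(\zeta-\frac\alpha l\Big)-\int\frac{(d-l)b}{1-lb}\,\mathsf m(db).
\]
The first term increases up to $\sqrt{\alpha d/\zeta}$, and the integral is nonincreasing because $b\le1/d$. The whole expression vanishes at $l_\zeta$, so $\ell'_\zeta\ge0$ between $l_\zeta$ and $l$. Taking $l=\lambda/\sqrt\zeta$ gives (\ref{det}), since $\ell_1(\lambda)=\lim N^{-1}\ln\Lambda$.

\medskip\noindent\textbf{Step 2: one atypical state makes $Z$ large.}
At a $2\iota$-atypical stable state, let $B$ be the Jacobian of $R$ with $\varepsilon$ added to the diagonal of its $ww$ block. Then $\det B=\det(\zeta-Q)$ and $\|B^{-1}\|\le C/\varepsilon$. Displace $(w,y)$ by $\Delta=\varepsilon^3B^{-1}\chi$, where $\chi$ has independent entries of density $k$.

Apart from rounding, $R$ at the new point differs from $\varepsilon^3\chi$ by two terms. The first is $\varepsilon\Delta_w$. Its mean squared norm is at most $C\varepsilon^8\operatorname{tr}(\zeta-Q)^{-2}\le C\varepsilon^7N$. The second is the Taylor remainder, with mean squared norm at most $C\sum_j\E\Delta_j^4\le C\varepsilon^8N$. Hence, with probability at least $1/2$ over $\chi$,
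\[
|R/\varepsilon^3-\chi|_1\le C\sqrt\varepsilon N,\qquad |\Delta|\le C\varepsilon^2\sqrt N,\qquad |\Delta|_\infty\le\delta\sqrt N.
\]
For small $\varepsilon$ the new point lies in $\Omega$, and $\ln\Lambda$ has changed by $O(\varepsilon^2N)$. We change variables to $\chi$ in $Z$, and use $|(\ln k)'|\le1$ and (\ref{det}). This gives
\begin{equation}
Z\ge e^{-C\sqrt\varepsilon N}.\label{Zlow}
\end{equation}

\medskip\noindent\textbf{Step 3: the mean of $Z$.}
Fix $(w,y)\in\Omega$. For $j\le3$, the $j$th derivative of $\ln k_\varepsilon(R)$ with respect to $\xi_i^\mu$ is bounded by $C\beta_\mu^j$, where $\beta_\mu=(1+|w_\mu|)/(\varepsilon^3\sqrt N)$ is small. Expand $k_\varepsilon(R)$ to second order about $\xi_i^\mu=0$. Replacing this sign by a standard Gaussian variable then multiplies $\E k_\varepsilon(R)$ by $1+O(\beta_\mu^3)$. Since
\[
\sum_{i,\mu}\beta_\mu^3\le C\varepsilon^{-9}(\sqrt N+\delta N),
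\]
we may take $\Xi$ Gaussian at the cost of a factor $e^{C\varepsilon N}$.

Write $w'=Xs$ and $y'=X^{\top}w$. The region $|y-y'|_1>\varepsilon N$ contributes at most $\varepsilon^{-CN}e^{-N/\varepsilon^2}$, even after integration over $\Omega$. We discard it whenever it occurs. Elsewhere
\[
w\cdot w'=s\cdot y'=N(\sigma^2+O(\varepsilon)),\qquad
|w'|^2\ge2w\cdot w'-|w|^2\ge N(\sigma^2-C\varepsilon).
\]
There the density of $w'$ is at most $(2\pi q)^{-n/2}e^{-N\rho/2+C\varepsilon N}$.

Given $w'$, the vector $y'$ is Gaussian with mean $\rho's$, where $\rho'=w\cdot w'/|s|^2=\rho+O(\varepsilon)$. Its covariance is $|w|^2/N$ times the projection orthogonal to $s$. Adding an independent Gaussian component along $s$ removes the projection. This costs a factor $e^{o(N)}$, because a shift of bounded length changes $\ln k_\varepsilon$ by $O(\sqrt N/\varepsilon^3)$. In the retained region,
\[
|y'-\lambda s|^2-|y'-\rho's|^2=Nq(\rho-\lambda)^2+O(\varepsilon N).
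\]
Let $\phi_*$ be the density of $\sqrt{\sigma^2+\varepsilon}\,z+\varepsilon^3\chi_1$. Integrating over $y'$ and $w'$, we bound the retained part of $\E k_\varepsilon(R)$ by
\[
(2\pi q)^{-n/2}\exp N\Big[-\frac\rho2+\frac{(\rho-\lambda)^2}{2\rho}+C\varepsilon\Big]\prod_i\phi_*(h_i).
\]
The integral over $w$ contributes at most the volume of a ball, $(2\pi e\sigma^2/\alpha)^{n/2}e^{C\varepsilon N}$. Because $\lambda^2=\alpha\rho$, the exponents cancel:
\[
\ell_0+\frac\alpha2\ln\frac{e\rho}\alpha-\frac\rho2+\frac{(\rho-\lambda)^2}{2\rho}=0.
\]
The remaining product in $\Lambda$ is the Jacobian of $y\mapsto h$. Therefore
\[
\E Z\le e^{C\varepsilon N}\int_{\iota\text{-atypical}}\prod_i\phi_*(h_i)\,dh_i+e^{-N}\le e^{(C\varepsilon-c_\iota)N}.
\]
The last step is Bernstein's inequality, and $c_\iota>0$ is independent of small $\varepsilon$. Choose $\varepsilon$ with $C\sqrt\varepsilon\ll c_\iota$. By Markov's inequality, (\ref{Zlow}) has exponentially small probability. \hfill$\square$

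\subsection{Proofs of Lemma \ref{L2} and Theorem \ref{T1}(b)}
\textbf{A comparison inequality.}
For $W\in C[0,1]$ let $W^*(h)=\max_s(hs-W(s))$. For $v\in\mathbb R^n$, let $\hat v$ keep the entries of $v$ of modulus greater than $L/\sqrt N$, and put $\sigma'=|v-\hat v|$. Given $\iota>0$ and a sufficiently large $L$, w.h.p.
\begin{multline}
\frac1N\Big[(a\eta+\Xi^{\top}v)\cdot s-\sum_iW(s_i)\Big]-\sigma'\sqrt{\alpha q}\\
\le\E\,W^*\Big(a\eta+\sum_\mu\hat v_\mu\xi^\mu+\sigma'z\Big)+\iota.\label{cmp}
\end{multline}
This holds for all $s\in[0,1]^N$, all bounded $(a,v)$ and all $W$ in a given compact family. Here $q=|s|^2/N$, and the $\xi^\mu$ on the right are independent signs.

To prove it, fix $W,a,\hat v,\sigma'$. Let $G$ be the maximum of the left side over $s$ and $v'=v-\hat v$. It is a convex, $C/\sqrt N$-Lipschitz function of the patterns. So it deviates from its mean by $\iota$ with probability at most $Ce^{-c\iota^2N}$ \cite{Tal}.

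Making the rows outside the support of $\hat v$ Gaussian changes $\E G$ by $o(1)$. This is Lindeberg's argument \cite{Chat}: approximate $NG$ by a log-sum-exp over a net, whose third derivatives in each of the $O(N^2)$ entries are $O(L^3N^{-3/2})$.

For Gaussian rows, the Sudakov--Fernique inequality lets us replace $v'\cdot\Xi s$ by $\sigma'g_1\cdot s+|s|\,g_2\cdot v'$, with independent standard Gaussian vectors $g_1,g_2$. The second term is at most $N(\sigma'\sqrt{\alpha q}+o(1))$, and the maximum over $s$ then separates by sites. Finally, $\hat v$ has at most $CN/L^2$ nonzero entries. A net of such vectors has arbitrarily small exponential size for large $L$, and a union bound gives (\ref{cmp}).

\medskip\noindent\textbf{Lemma \ref{L2}.}
Take $W=bs^2/2$ with $b=(2q)^{-1/2}$, take $v$ parallel to $u$, and let $a^2+|v|^2=1$. The field on the right of (\ref{cmp}) is symmetric, and $W^*(h)\le h_+^2/(2b)$. Hence $\E W^*\le1/(4b)$. Optimizing over $a$ gives
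\[
p^2+(\sigma-\sqrt{\alpha q})_+^2\le q/2+o(1).
\]
For a solution of (\ref{sc}), the same bound follows from $\E(a\eta+\sqrt{1-a^2}\,z)Y\le\sqrt{q/2}$ and $\E zY=\sigma-\sqrt{\alpha q}$.

Put $\rho=\sigma^2/q$ and $j=(\sqrt\rho-\sqrt\alpha)_+$. If $p\ge r_0\sigma$, then $r_0^2\rho+j^2\le\frac12+o(1)$. Define $\beta>0$ by $\beta(1+\beta)r_0^2=1$, so that $\beta<2\kappa$. Then
\[
\rho-\alpha\le2j\sqrt\rho-j^2\le\beta(r_0^2\rho+j^2)\le\beta/2+o(1)<\kappa.\qquad\square
\]

\noindent\textbf{Theorem \ref{T1}(b).}
Consider
\[
\mathcal F(a,v,s)=-\frac{a^2+|v|^2}2+\frac1N\Big[(a\eta+\Xi^{\top}v)\cdot s-\sum_i\Big(V(s_i)+\frac{\alpha s_i^2}2\Big)\Big].
\]
At a local maximum we have $a=p$ and $v=u$, and $s$ is a steady state with $H\ge0$. By Lemma \ref{L1}, it suffices to find a suitable local maximum.

We maximize $\mathcal F$ subject to $|v|_\infty\le\delta$, with $(a,|v|)$ in a small closed disc about the given solution. Let $\Gamma<\kappa$ minimize $\Psi(a,|v|,\cdot)$, put $\lambda=\alpha+\Gamma$, and apply (\ref{cmp}) with $W=V-\Gamma s^2/2$. The third derivative of $W^*$ is bounded. Replacing the signs $\xi^\mu$ on the right by Gaussian variables therefore costs at most $C\delta|\hat v|^2$. Completing a square gives
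\begin{equation}
\mathcal F\le\bar\Psi(a,|v|)-\Big(\frac\alpha{2\lambda}-C\delta\Big)|\hat v|^2
-\frac{(\lambda\sqrt q-\sigma'\sqrt\alpha)^2}{2\lambda}+\iota.\label{up}
\end{equation}
Fix $\delta$ so small that the bracket is positive throughout the disc.

For a matching lower bound, let $p,\sigma,q,U,\lambda$ now denote the values at the solution, and first take $\Xi$ Gaussian. Start from $v^{-1}=0$ and an independent vector $h^0$ with $\mathcal N(0,\sigma^2)$ entries. Iterate
\[
s^t=Y(p\eta+h^t),\qquad v^t=\frac{\Xi s^t/N-Uv^{t-1}}{1-U},\qquad h^{t+1}=\Xi^{\top}v^t-\lambda s^t.
\]
By state evolution \cite{BMN}, the empirical laws of $h^t$ and $\sqrt Nv^t$ converge, with second moments, to centred Gaussian laws of variances $\sigma^2$ and $\sigma^2/\alpha$. The correlation $c_t$ of $h^t$ and $h^{t+1}$ equals that of $v^{t-1}$ and $v^t$ for $t\ge1$. It obeys
\[
c_0=0,\qquad c_{t+1}=q^{-1}\E\,Y(p\eta+\sigma z)Y(p\eta+\sigma z'),
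\]
where $z,z'$ are standard Gaussian variables with correlation $c_t$. This map is increasing and convex on $[0,1]$, and it fixes $1$. By (\ref{id}), its slope there is
\[
\frac{\sigma^2\E Y'^2}{q}\le\frac{\sigma^2U}{q(\kappa-\Gamma)}<1.
\]
Thus $c_t\to1$. Consequently, as $N\to\infty$ and then $t\to\infty$, we have $v^t\cdot\Xi s^t/N\to\sigma^2$ and
\[
\mathcal F(p,v^t,s^t)\to\tfrac12(p^2+\sigma^2-\alpha q)-\E V(Y)=\bar\Psi(p,\sigma).
\]
Clipping $v^t$ at $L/\sqrt N$ changes this value arbitrarily little for large $L$. The Lindeberg and concentration arguments above, applied to the maximum over clipped $v$, transfer the lower bound to $\pm1$ patterns.

Compare this bound with (\ref{up}) and let $\iota\to0$. The constrained maximizer has $(a,|v|)\to(p,\sigma)$, $|v|_\infty\to0$ and $|s|^2/N\to q$. The constraints are inactive, so it is a local maximum. \hfill$\square$

\subsection{Proof of Theorem \ref{T2}}
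Part (a) follows from Theorem \ref{T1}(a) with $\iota<p_0$. For (b) we may assume $\alpha_s>0$.

\medskip\noindent\textbf{Bounds on solutions with $p>0$.}
The function $Y$ is the distribution function of a random variable, which we write as $\sigma\vartheta$. With $r=p/\sigma$,
\[
p=\E\int_0^r\phi(t)e^{-\vartheta^2/2}\cosh(\vartheta t)\,dt,\qquad
\sigma U=\phi(r)\,\E\,e^{-\vartheta^2/2}\cosh(\vartheta r).
\]
Put $I(r)=\int_0^r\phi$. Among intervals of given length the centred one has the largest Gaussian mass, so $p\le I(r)$. Since $\cosh(\vartheta t)$ increases with $t$, we also have $U\ge r\phi(r)/I(r)$. Hence
\begin{equation}
\sigma^2<\frac1{2\pi},\qquad
\sqrt{\alpha q}=\sigma(1-U)\le K(r):=\frac{I(r)}r-\phi(r)=\frac1r\int_0^rt^2\phi(t)\,dt.\label{b1}
\end{equation}
The bias and $\Gamma$ are nonnegative, so $Y(h)+Y(-h)\ge1$ and $\E Y\ge1/2$. The equation for $Y$ gives $Y(1-Y)\,dh\le(\kappa/4)\,dY$, so $\E Y(1-Y)\le\kappa U/4$. Therefore
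\begin{equation}
q\ge\max\{1,\,2-\kappa\}/4.\label{b2}
\end{equation}
It follows that $\alpha_s\le4\max K^2$. This is the constant $0.138$ of \cite{AGS}, so $\alpha_s<2T$. The same bounds show that the solutions with $p>0$ and $\alpha\ge\alpha_s/2$ form a compact set. Thus $\alpha_s$ is attained.

In all three cases, the solutions at $\alpha_s$ satisfy $\sigma^2<(\alpha+\kappa)q$. In case (i) this holds because $\kappa q\ge0.16>1/(2\pi)$. For the other cases, note that $K$ increases on $[0,\sqrt2]$, and that normal tables give $K(1.1)<0.1134$ and $K(1.4)<0.1498$. Then (\ref{b1}) and (\ref{b2}) force $r>1.1$ in case (ii) and $r>1.4$ in case (iii), and Lemma \ref{L2} applies. In these two cases we also have
\begin{equation}
1-U>\sqrt{2\pi\alpha q}>1/4.\label{U34}
\end{equation}

\noindent\textbf{Regularity of the solution curve.}
Near a solution with $p>0$ and $\Gamma<\kappa$, the function $\Psi$ is analytic, and $\bar\Psi_{pp}\le\Psi_{pp}=U-1<0$. Eliminating $\Gamma$ and then $p$ leaves a function of $\sigma$. Call its derivative $e(\sigma;\alpha,\kappa)$. Solutions are the zeros of $e$, and a zero with $e_\sigma<0$ is a strict local maximum of $\bar\Psi$. We claim that at a zero
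\begin{equation}
e_\sigma=e_\alpha=0\quad\Longrightarrow\quad U>3/4\ \text{ and }\ e_\kappa\ne0.\label{reg}
\end{equation}

Let a dot denote the derivative along the null vector of the Hessian of $\Psi$, so that $\dot Y=Y'(\eta\dot p+z\dot\sigma+Y\dot\Gamma)$. The condition $e_\alpha=0$ says that $\Psi_\alpha=\sigma^2\Gamma/(2(\alpha+\Gamma)^2)$ has zero derivative along this vector. We may therefore normalize it by $\dot\Gamma=-2\Gamma$ and $\dot\sigma=(1-2U)\sigma$. Differentiating the three equations $\nabla\Psi=0$ gives
\[
\E\eta\dot Y=\dot p,\qquad \E z\dot Y=-\sigma U,\qquad \E Y\dot Y=q.
\]
By (\ref{id}), $\E(\dot Y^2/Y')=\dot p^2+\sigma^2U(4U-3)$. The Cauchy--Schwarz inequality gives $\dot p^2\le U\,\E(\dot Y^2/Y')$. Since $\dot Y\ne0$ and $U<1$, we obtain $U>3/4$.

Suppose that also $e_\kappa=0$. As $V$ is proportional to $\kappa$, this means $\E\psi(Y)\dot Y=0$. Substituting $\psi(Y)=p\eta+\sigma z+\Gamma Y$ gives $\dot p=\sigma^2U^2/p$. Write $\mathcal Q(p,\sigma)=\E Y^2$ at fixed $\Gamma$. Then
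\[
q=\E Y\dot Y=\frac{\sigma^2U^2}{2p}\mathcal Q_p+\frac{(1-2U)\sigma}2\mathcal Q_\sigma-2\Gamma\,\E Y^2Y'.
\]
The function $Y^2$ is a mixture of unit steps, and $\max_t|t\phi(t)|=\max|\phi'|=\phi(1)$. Computing for a single step gives $|\sigma\mathcal Q_\sigma|\le\phi(1)$ and $|\mathcal Q_p|\le p\,\phi(1)/\sigma^2$. Hence $q\le\phi(1)<1/4$, which contradicts (\ref{b2}). This proves (\ref{reg}).

By (\ref{reg}), for fixed $\gamma$ these solutions form an analytic surface as $\alpha$ and $\kappa$ vary. The points with $e_\sigma=e_\alpha=0$ are the critical points of $\kappa$ on this surface. An analytic function has countably many critical values, and we exclude these in case (i). In cases (ii) and (iii), (\ref{U34}) rules out such points at $\alpha_s$.

\medskip\noindent\textbf{The turning point.}
Among the solutions with $p>0$ at $\alpha_s$, choose one with the largest $\sigma$. There $e_\sigma=0$, since otherwise the solution would continue to larger loads. Thus $e_\alpha\ne0$, and the nearby solutions form an analytic graph $\alpha=\alpha(\sigma)$. It has a maximum at the chosen point, and by our choice it is not constant.

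Every load slightly below $\alpha_s$ therefore has two nearby solutions, with opposite signs of $e_\sigma=-e_\alpha\alpha'(\sigma)$. One is a strict local maximum of $\bar\Psi$, and Theorem \ref{T1}(b) gives a retrieval state. In cases (ii) and (iii), its ratio $p/\sigma$ exceeds $1.1$ and $1.4$, respectively. Together with Lemma \ref{L2} and part (a), this proves the last assertion. \hfill$\square$

\subsection{Proof of Theorem \ref{T3}}
\textbf{(a)} Put $c_\gamma=\cosh\ln(1+\gamma)\in[1,5/4]$, $S=T_c/T$ and $A=2(1+c_\gamma)(2-c_\gamma)\ge27/8$. Let $O(h)=(Y(h)-Y(-h))/2$. At $\Gamma=0$ this function is
\[
O_0(h)=\frac{\sinh(4h/\kappa)}{2(c_\gamma+\cosh(4h/\kappa))}.
\]
With $b=(\cosh(4h/\kappa)-1)/(1+c_\gamma)\ge2(1+c_\gamma)S^2h^2$,
\begin{equation}
O_0'(h)=S\,\frac{1+c_\gamma b}{(1+b)^2}\le\frac S{1+(2-c_\gamma)b}\le\frac S{1+AS^2h^2}.\label{slope}
\end{equation}
The half-sum of the logits of $Y(h)$ and $Y(-h)$ is at least $\ln(1+\gamma)$. Their half-difference is $4(h+\Gamma O(h))/\kappa$. Hence $O(h)\le O_0(h+\Gamma O(h))$ for $h>0$.

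Take a solution with $p>0$. By (\ref{id}) and (\ref{b2}), $\Gamma\le\sigma^2$. Suppose first that $\Gamma S<1$, and put $\beta=1/(1-\Gamma S)$. Then $O(h)\le O_0(\beta h)$ for $h>0$. Both functions are odd, and the last bound in (\ref{slope}) is even and decreasing in $|h|$. Therefore
\[
p=\E\,O(p+\sigma z)\le\E\,O_0(\beta(p+\sigma z))\le p\,\beta S\;\E\frac1{1+A\beta^2S^2\sigma^2z^2}.
\]
Thus $\beta S\ge1$. The Cauchy--Schwarz inequality gives $\E[z^2/(1+tz^2)]\ge1/(1+3t)$, so
\[
1-\theta-\Gamma=\frac1{\beta S}\le1-\frac{A\sigma^2}{1+3A\sigma^2}.
\]
Using $\Gamma\le\sigma^2<1/(2\pi)$, we obtain
\begin{equation}
\theta\ge\sigma^2/4.\label{theta}
\end{equation}
If $\Gamma S\ge1$, then $1-\theta\le\sigma^2<1/(2\pi)$, and (\ref{theta}) holds again. So no solution with $p>0$ exists for $T\ge T_c$.

\medskip\noindent\textbf{(b)} As $\theta\to0$, (\ref{theta}) gives $\sigma,\Gamma\to0$ for all solutions with $p>0$. Then $p\to0$ as well, because $O_0(p)<p$ for $p>0$ at $T_c$. A local expansion therefore covers all of them.

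The quantities $\E\eta Y/p$ and $U$ are smooth functions of $(p^2,\sigma^2,\Gamma,\theta,\gamma)$, and they agree at $p=0$. At $\Gamma=0$, to first order in $(\theta,p^2,\sigma^2)$,
\[
\E\eta Y/p\simeq1+\theta-A(p^2/3+\sigma^2),\qquad U\simeq1+\theta-A(p^2+\sigma^2).
\]
On solutions, it follows that $1-U=p^2(2A/3+o(1))$, that $\Gamma$ is of order $\sigma^2p^2$, and that $A(p^2/3+\sigma^2)=\theta$ up to terms of order $\theta^2$. Moreover $q\to(1+\gamma)^2/(2+\gamma)^2$, so $Aq\to(2+2\gamma-\gamma^2)/2$.

Put $y=A\sigma^2/\theta$. By the implicit function theorem the solutions form a regular curve parametrized by $y$. Along it, $\alpha/\theta^3=\sigma^2(1-U)^2/(q\theta^3)$ is a smooth function of $(y,\theta,\gamma)$. At $\theta=0$ it equals
\[
\frac{8\,y(1-y)^2}{2+2\gamma-\gamma^2},\qquad 0\le y\le1.
\]
The unique maximum, at $y=1/3$, is nondegenerate. This gives the cubic law and shows that $\alpha_s/\theta^3$ is smooth in $(\theta,\gamma)$. Since $\partial\theta/\partial\gamma=-T(2+\gamma)$, the derivative in (\ref{cubic}) is negative for small $\theta$. Here $\kappa>0.4$ and the curve is regular, so the proof of Theorem \ref{T2}(b) applies with no excluded temperature.

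\medskip\noindent\textbf{(c)} By Theorem \ref{T2}(a) we need only consider $\alpha\le\alpha_s$. By Theorem \ref{T1}(a) and part (b), a retrieval state with small $\delta$ has $p,\sigma\le C\sqrt\theta$. Hence $N^{-1}\sum_i(m_i-\frac12)^2\le C\theta$, with $C$ independent of $\theta$ and $\alpha$.

Let $\bar X$ be $X$ with the row $\eta/\sqrt N$ added, so that $J=\bar X^{\top}\bar X-\alpha$. Put $\mathcal E(\omega)=\omega(\omega-\nu+\USE M)D/(\omega-\nu)$. On a compact subset of $\{|\omega|>1\}$, the matrix $(\mathcal E+\alpha)^{-1}$ is analytic and bounded for small $\alpha$. By (\ref{Pi}), the eigenvalues there are the zeros of
\begin{equation}
\det\big[1-\bar X(\mathcal E(\omega)+\alpha)^{-1}\bar X^{\top}\big].\label{ch}
\end{equation}
At $m_i=1/2$ and $T=T_c$, the matrix $\mathcal E$ is a scalar $\mathcal E_0$. The equation $\mathcal E_0(\omega)=1$ reads
\[
\omega(\omega-\nu+\USE/2)=(1+\gamma/2)(\omega-\nu).
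\]
The product of its roots is $\nu(1+\gamma/2)$, which exceeds one exactly when $\gamma(\tau-1)>2$. Choose a small circle about a root of modulus greater than one.

W.h.p.\ $\|\bar X\bar X^{\top}-1\|\le C\sqrt\alpha$. By a net argument, for fixed $b$ any $bN$ columns of $\bar X$ form a matrix of norm at most $C(\sqrt\alpha+\sqrt{b\ln(e/b)})$. Apply this to the neurons with $|m_i-\frac12|>\theta^{1/4}$, which number at most $C\sqrt\theta N$. As $\theta\to0$, the matrix in (\ref{ch}) then approaches $1-1/\mathcal E_0(\omega)$ times the identity, in operator norm and uniformly on the circle.

For small $\theta$, the straight homotopy between these two matrices is invertible on the circle. Their determinants thus have the same positive winding number. So (\ref{ch}) has a zero with $|\omega|>1$, which contradicts stability. \hfill$\square$

\end{document}
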